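\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,float}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\sur}{sur}

\title{A $\frac65$-Approximation Algorithm for Graphic TSP\\ in Cubic Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every connected cubic bipartite graph on $n\ge10$ vertices has a traveling salesman tour of length at most $n+2\lfloor n/10\rfloor-2$, and that this bound is attained for every even $n\ge 10$. The tour can be found in polynomial time. This lowers the approximation factor for Graphic TSP in these graphs from $\frac54$ to $\frac65$. The upper bound extends to $k$-regular bipartite graphs for every $k\ge4$. The algorithm is a local search that produces a $2$-factor with at most $n/10$ cycles.
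\end{abstract}

\section{Introduction}

\subsection{Motivation and Related Work}

A \emph{tour} of a connected graph $G$ is a connected spanning multigraph, made of copies of edges of $G$, in which all degrees are even. Graphic TSP asks for a tour with as few edges as possible. It is the case of Metric TSP in which distances are measured in an unweighted graph. Input graphs in this paper are simple, and $n$ denotes the number of vertices.

For general Graphic TSP, the factor $\frac32$ of Christofides \cite{Chr} has been reduced several times, notably by M\"omke and Svensson \cite{MS} and by Seb\H{o} and Vygen \cite{SV}, who obtained $\frac75$. A recent preprint of Gupta, Sohrabi and Tun\c{c}el \cite{GST} gives $\frac{89}{64}$. Work on cubic graphs has concentrated on bounding the tour length in terms of $n$. For $2$-connected cubic graphs, Dvo\v{r}\'ak, Kr\'al' and Mohar \cite{DKM} proved the bound $\frac97n-1$. Wigal, Yoo and Yu \cite{WYY} improved it to $\frac54n-1$, where the coefficient is optimal.

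For cubic bipartite graphs, Karp and Ravi \cite{KR} found tours of length at most $\frac97n$ by constructing $2$-factors with at most $n/7$ cycles. Van Zuylen \cite{vZ} reduced the number of cycles to $n/8$, which gives length $\frac54n-2$ for $n\ge8$. To our knowledge this is the best previous upper bound. In the other direction, Luko\v{t}ka and Maz\'ak \cite{LM} constructed, for each $\varepsilon>0$, cubic bipartite graphs whose tours all have length at least $(\frac65-\varepsilon)n$. We close this gap and determine the exact worst case for each $n$.

\begin{theorem}\label{main}
In every connected cubic bipartite graph on $n\ge10$ vertices, a tour with at most
\[
n+2\lfloor n/10\rfloor-2\ \le\ \tfrac65n-2
\]
edges can be found in polynomial time. For every even $n\ge10$, some such graph has no tour with fewer than $n+2\lfloor n/10\rfloor-2$ edges.
\end{theorem}

\begin{corollary}\label{kreg}
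For every $k\ge4$ and every connected $k$-regular bipartite graph on $n\ge10$ vertices, a tour with at most $\frac65n-2$ edges can be found in polynomial time.
\end{corollary}

The condition $n\ge 10$ excludes only $K_{3,3}$, the cube and $K_{4,4}$, which are Hamiltonian. Since a tour has at least $n$ edges, both results give $\frac65$-approximation algorithms. A better factor for cubic bipartite graphs would require a lower bound on the optimum stronger than $n$.

For $k\ge4$, Karp and Ravi obtained the coefficient $\frac97+\frac1{21(k-2)}$, and their argument gives $\frac54+\frac1{12(k-2)}$ when combined with \cite{vZ}. Corollary~\ref{kreg} is of interest for small $k$, since the bounds of \cite{Vis,FRS,CDG} have coefficients tending to $1$ as $k$ grows.

\subsection{Overview}

Write $c(F)$ for the number of cycles of a $2$-factor $F$. Contracting these cycles and doubling a spanning tree of the resulting graph proves the following standard fact.

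\begin{prop}\label{double}
A $2$-factor $F$ of a connected graph can be completed in polynomial time to a tour with $n+2c(F)-2$ edges.
\end{prop}

We therefore look for a $2$-factor with at most $n/10$ cycles. Two ingredients come from earlier work. The first is the contraction of $4$-cycles, as in \cite{KR,vZ}. The second is van Zuylen's idea \cite{vZ} of pairing a $2$-factor $F$ with a $2$-factor $F'$ that contains all the other edges, improving $F'$ along cycles of $F$ and their chords, and bounding a weighted average of $c(F)$ and $c(F')$.

In \cite{vZ} the $2$-factor $F$ stays fixed. We improve both $2$-factors, using alternating cycles that may contain many chords. We show that one can either reduce $c(F)$ or turn $F'$ into a $2$-factor $F''$ with
\begin{equation}\label{key}
3c(F)+2c(F'')\le n/2 .
\end{equation}
In the second case, one of $F$ and $F''$ has at most $n/10$ cycles.

\section{A $\frac65$-Approximation Algorithm for Graphic TSP in Cubic Bipartite Graphs}

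\subsection{Overview}

We call the two color classes white and black, and we identify subgraphs with their edge sets when convenient.

\begin{definition}
Let $F$ be a $2$-factor. A cycle $Z$ is \emph{$F$-alternating} if its edges lie alternately in $F$ and outside $F$. Then $F\sd Z$ is a $2$-factor, and $Z$ \emph{improves} $F$ if $c(F\sd Z)<c(F)$.
\end{definition}

\begin{definition}
Two $2$-factors $F,F'$ of a cubic graph $G$ form a \emph{covering pair} if $F\cup F'=E(G)$.
\end{definition}

In a covering pair, $F\cap F'$ is a perfect matching, and each cycle of either $2$-factor is alternating for the other. In a cubic bipartite graph every $2$-factor $F$ has a partner $F'$: take $E(G)\setminus F$ together with a perfect matching of each cycle of $F$. If $C$ is a cycle of $F$, then $F$ and $F'\sd C$ again form a covering pair.

\subsection{Gadgets}

A \emph{knot} is an induced subgraph isomorphic to $K_{3,3}$ minus an edge. In a cubic graph, two edges leave a knot, and a $2$-factor contains both or neither of them. Every $2$-factor of $K_{3,3}$ is a hexagon. Hence a $2$-factor covers a knot by a single path in the first case and by a hexagon in the second. In particular, the six vertices of a knot lie on one cycle of every $2$-factor.

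A connected cubic bipartite graph is \emph{reduced} if each of its $4$-cycles lies in a knot. The two gadgets in the next proof are $S_1'$ and $S_2'$ of \cite{KR}.

\begin{lemma}\label{reduce}
Let $G\ne K_{3,3}$ be a connected cubic bipartite graph that is not reduced. In polynomial time we can construct a smaller connected cubic bipartite graph $G^*$, and convert any $2$-factor of $G^*$ into a $2$-factor of $G$ with no more cycles.
\end{lemma}

\begin{proof}
Let $v_1v_2v_3v_4$ be a $4$-cycle in no knot, and let $u_i$ be the third neighbor of $v_i$.

Suppose the $u_i$ are distinct. Replace the $4$-cycle by an edge $xy$, joining $x$ to $u_1,u_3$ and $y$ to $u_2,u_4$. If a $2$-factor of $G^*$ contains a path $u_ixyu_j$, route it along the three-edge path of the $4$-cycle from $v_i$ to $v_j$. If it avoids $xy$, then its cycles through $x$ and $y$ give two paths in $G$ that pair up $v_1,\dots,v_4$. One of the two perfect matchings of the $4$-cycle differs from this pairing, and it closes the two paths into a single cycle.

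If the $u_i$ are not distinct, the $4$-cycle lies in a $K_{2,3}$. The three edges leaving this subgraph have distinct outer ends, since otherwise $G=K_{3,3}$ or the $4$-cycle lies in a knot. Contract the $K_{2,3}$ to one vertex. Any two of its vertices of degree two are joined by a Hamiltonian path of the $K_{2,3}$, so every $2$-factor lifts.
\end{proof}

\subsection{The Algorithm}

Algorithm~\ref{algo} gives the procedure. The deficient components in Step~\ref{st:def} are disjoint groups of cycles of $F$ and $F'$ that obstruct \eqref{key}. They are defined in Section~\ref{worst}.

\begin{algorithm}[H]
\caption{A short tour of a connected cubic bipartite graph $G_0$}\label{algo}
\begin{enumerate}
\item Apply Lemma~\ref{reduce} until the current graph $G$ is reduced or is $K_{3,3}$. Let $F$ be any $2$-factor of $G$.
\item\label{st:test} If $G=K_{3,3}$ or $c(F)\le |V(G)|/10$, go to Step~\ref{st:end}.
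\item\label{st:partner} Choose a partner $F'$ for $F$. While some cycle $C$ of $F$ improves $F'$, replace $F'$ by $F'\sd C$.
\item\label{st:easy} If some cycle $D$ of $F'$ improves $F$, replace $F$ by $F\sd D$ and go to Step~\ref{st:test}.
\item\label{st:def} For each deficient component $Q$, find the cycle $Z_Q$ of Lemma~\ref{repair}. If outcome (a) of that lemma occurs for some $Q$, replace $F$ by $F\sd Z_Q$ for one such $Q$. Otherwise replace $F$ by $F''=F'\sd\bigcup_Q Z_Q$. Go to Step~\ref{st:test}.
\item\label{st:end} Lift $F$ to $G_0$ and apply Proposition~\ref{double}.
\end{enumerate}
\end{algorithm}

\section{Accounting for Short Cycles}

To prove \eqref{key}, we share out the $n/2$ edges of $F\cap F'$, aiming for three per cycle of $F$ and two per cycle of $F'$. Section~\ref{alt} gives conditions under which an improving cycle exists. Section~\ref{bundles} applies them to covering pairs. Section~\ref{worst} shows that every shortfall in the count yields an improving cycle that makes up for it.

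\subsection{Finding improving cycles}\label{alt}

In this subsection $F$ is a $2$-factor of an arbitrary bipartite graph and $Z$ is an $F$-alternating cycle. The edges of $Z$ on a cycle $Y$ of $F$ are its \emph{visits} to $Y$. The edges of $Z$ outside $F$ are its \emph{jumps}. A jump is a \emph{chord} if both its ends lie on the same cycle of $F$. We orient $Z$ so that each visit runs from white to black.

Deleting the visits cuts the visited cycles into paths, called \emph{segments}. The cycles of $F\sd Z$ that meet $Z$ are the \emph{new cycles} of $Z$. Each consists alternately of jumps and segments. We write
\begin{itemize}
\item $v$ for the number of visits, which equals the number of jumps;
\item $m$ for the number of visited cycles;
\item $m'$ for the number of new cycles.
\end{itemize}
Thus $Z$ improves $F$ exactly when $m'<m$. If a new cycle has only one jump, that jump is a chord. So $2m'\le v$ whenever no jump is a chord.

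Visits to $Y$ are \emph{aligned} if they all belong to the same one of the two perfect matchings of $Y$. In that case every segment of $Y$ has one white and one black end. We call $Y$ \emph{twisted} if it has exactly two visits and they are not aligned. In that case one segment of $Y$ has two white ends and the other has two black ends.

\begin{prop}\label{parity}
If the visits to each cycle are aligned, then $m'\equiv m+v+1\pmod2$. This also holds when parallel edges are allowed.
\end{prop}

\begin{proof}
Let $\tau$ send each visit to the next one on $Z$. Let $\sigma$ send a visit $e$ to the visit whose black end is joined by a segment to the white end of $e$. The permutations $\tau$, $\sigma$ and $\sigma\tau$ have $1$, $m$ and $m'$ cycles, respectively. Comparing signs gives $v-m'\equiv(v-1)+(v-m)\pmod 2$.
\end{proof}

\begin{lemma}\label{chordless}
Suppose that no jump of $Z$ is a chord, and that every cycle has at most two visits, except possibly one cycle with three aligned visits. If $Z$ does not improve $F$, then one of the following holds.
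\begin{enumerate}
\item[(a)] Every visited cycle is twisted, and every new cycle has exactly two jumps.
\item[(b)] One cycle has three visits, and every other visited cycle has two aligned visits.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $2m\le2m'\le v\le2m+1$. Hence $m'=m$, and all new cycles have two jumps, except that one has three if $v=2m+1$. Moreover, $v=2m+1$ means that one cycle has three visits and all other visited cycles have two. If every visited cycle is twisted, we obtain (a). If none is, then $v$ is odd by Proposition~\ref{parity}, and we obtain (b).

Otherwise at least two jumps are \emph{mixed}, meaning that they join a twisted cycle to one that is not twisted. Every jump has a white and a black end, so each new cycle has as many white--white segments as black--black segments. A new cycle with two jumps therefore has no mixed jump. It follows that $v=2m+1$ and that the new cycle with three jumps has one segment of each of the three types. There are then exactly two mixed jumps, and the white--black segment of this new cycle lies between them.

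Consequently the visits to cycles that are not twisted form one stretch of $Z$, and that segment joins the two ends of the stretch. Close the stretch with an artificial jump. We obtain an alternating cycle in which the visits to each cycle are aligned. Let its parameters be $v_1,m_1,m_1'$. Then $v_1=2m_1+1$. One of its new cycles has a single jump and all the others have two, so $v_1=2m_1'-1$. Thus $v_1$ is odd and $m_1'=m_1+1$, contrary to Proposition~\ref{parity}.
\end{proof}

A \emph{shortcut} of $Z$ is an edge $f\in F\setminus Z$ with both ends on $Z$. Its white end begins a visit $I$, and its black end finishes a visit $J$. Both visits are to the cycle containing $f$. To \emph{take} the shortcut is to replace the subpath of $Z$ from $I$ to $J$, inclusive, by $f$. The result is a shorter alternating cycle, all of whose jumps are jumps of $Z$.

\begin{lemma}\label{shortcut}
Let $Z_0$ be an $F$-alternating cycle with the following properties.
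\begin{enumerate}
\item[(i)] No jump is a chord.
\item[(ii)] Each cycle of $F$ has at most three visits, and they are aligned.
\item[(iii)] At most one cycle has three visits but contains no shortcut. If there is such a cycle, then some other cycle has exactly one visit or contains a shortcut.
\end{enumerate}
Then a cycle that improves $F$ can be obtained from $Z_0$ in polynomial time by taking zero or more shortcuts.
\end{lemma}

\begin{proof}
If $Z_0$ has no shortcut, Lemma~\ref{chordless} applies to it. Outcomes (a) and (b) are excluded by (ii) and (iii), respectively, so $Z_0$ improves $F$.

Otherwise, on each cycle $Y$ containing a shortcut, fix one shortcut $f_Y$, joining visits $I_Y$ and $J_Y$. We take only these shortcuts. Call $Y$ \emph{active} as long as the current alternating cycle contains both $I_Y$ and $J_Y$. Write $Z/Y$ for the result of taking $f_Y$ in $Z$. Starting from $Z_0$, keep taking a shortcut as long as this can be done so that some cycle remains active. We reach a cycle $Z$ with $q\ge1$ active cycles such that, for each active $Y$, no cycle is active in $Z/Y$. Suppose that none of the cycles $Z/Y$ improves $F$. We show that $Z$ does.

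Let $Y$ be active. Lemma~\ref{chordless} applies to $Z/Y$. The edge $f_Y$ is not aligned with any original visit to $Y$, so in $Z/Y$ the cycle $Y$ is visited once or is twisted. Outcome (a) must therefore hold. This has two consequences.
\begin{enumerate}
\item[(1)] The cycle $Z/Y$ meets no other active cycle, since the visits to such a cycle are aligned.
\item[(2)] Each cycle $Y'\ne Y$ met by $Z/Y$ has the same visits in $Z$ as in $Z/Y$. Indeed, $Y'$ is twisted, so $f_{Y'}$ was taken earlier and $Z$ has only two visits to $Y'$.
\end{enumerate}
For distinct active $Y$ and $Y'$, the cycles $Z/Y$ and $Z/Y'$ have no common jump. If they did, we could follow $Z$ forward from that jump to the first of $I_Y$ and $I_{Y'}$. If this is $I_Y$, say, then $I_Y$ lies on $Z/Y'$, contrary to (1).

Consider the two segments of an active $Y$ with respect to $Z/Y$. One contains $I_Y$ and the other contains $J_Y$. They lie on different new cycles of $Z/Y$, because each new cycle has two jumps and no jump is a chord. Delete $I_Y$ and $J_Y$ from these two cycles and add $f_Y$. This gives a path $W_Y$ with four jumps, and by (2) it lies in $F\sd Z$.

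In $F\sd Z$, the path $W_Y$ is continued at its ends by the jump of $Z$ following $I_Y$ and the jump of $Z$ preceding $J_Y$. These jumps are distinct, as neither is a chord. They are not on $Z/Y$, and by (1) they are not on $Z/Y'$ for any other active $Y'$. Hence every new cycle of $Z$ has at least two jumps outside all the paths $W_Y$, whether or not it contains such a path. The paths themselves contain $4q$ distinct jumps, so $v\ge2m'+4q$. On the other hand, at most $q+1$ cycles have three visits, so $v\le2m+q+1$. Since $q\ge1$, we get $m'<m$.
\end{proof}

Several visits to a cycle sometimes have the effect of one. We say that $Z$ \emph{passes straight through} a cycle $Y$ of $F$ if
\begin{itemize}
\item $Z$ has a vertex outside $Y$;
\item the vertices of $Z$ on $Y$ form a single subpath $R$ of $Z$; and
\item the edges of $F\sd Z$ inside $V(Y)$ form one path covering $V(Y)$.
\end{itemize}
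This last path has the same ends as $R$. To \emph{simplify} the pass, replace $Y$ by a new $4$-cycle in which the ends of $R$ are adjacent, and replace $R$ by the edge between them. The pass becomes a single visit. Any cycle obtained afterwards by taking shortcuts corresponds to an alternating cycle of the original graph, with $R$ restored if that visit is used. The two cycles change the number of cycles of their $2$-factors by the same amount.

\subsection{Intersections of two cycles}\label{bundles}

From now until Section~\ref{mainsec}, let $F,F'$ be a covering pair in a reduced graph $G$. The letters $X$ and $Y$ denote cycles from different members of the pair, in either order. We say that we can \emph{improve inside $X$} if we can find, in polynomial time, a cycle with all its vertices in $V(X)$ that improves the member of the pair not containing $X$.

\begin{definition}
If $X$ and $Y$ meet, their common edges form the \emph{bundle} $XY$. Its \emph{size} is the number of these edges. A \emph{link} of the bundle is any other edge of $G$ with both ends in $V(X)\cap V(Y)$.
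\end{definition}

A bundle is a perfect matching of $V(X)\cap V(Y)$, and each link lies on exactly one of $X$ and $Y$. Regard $X$ as an alternating cycle. Its visits to $Y$ are the edges of the bundle, and they are aligned. The links on $X$ are its jumps that are chords of $Y$. The links on $Y$ are its shortcuts in $Y$.

\begin{prop}\label{square}
If the vertices of a bundle $XY$ span a $4$-cycle, then they include all six vertices of a knot. If, in addition, the bundle has size three, then one of $X,Y$ is a hexagon on these vertices and the other passes straight through it.
\end{prop}

\begin{proof}
The $4$-cycle lies in a knot, whose vertices lie on a single cycle of each $2$-factor. This proves the first claim. If the size is three, the two edges leaving the knot are not in $F\cap F'$. So one cycle, say $X$, contains both of them, and $Y$ is a hexagon. Switching along $X$ in the $2$-factor containing $Y$ gives another $2$-factor that contains both leaving edges. Like $X$, it covers the knot by one path.
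\end{proof}

We call a bundle of size three that spans a $4$-cycle a \emph{knot bundle}. The proposition also shows that a bundle of size two has at most one link.

\begin{definition}
A bundle $XY$ is \emph{light at $X$} if it has size one; or has size two or three, with a link on $Y$ and no link on $X$; or is a knot bundle whose hexagon is $Y$.
\end{definition}

\begin{lemma}\label{light}
Suppose that all bundles of $X$ other than $XY$ are light at $X$. Let $Z$ be obtained from $X$ by taking zero or more shortcuts in $Y$. We can improve inside $X$ in each of the following cases.
\begin{enumerate}
\item[(a)] $Z$ passes straight through $Y$.
\item[(b)] $Z$ has one visit or two aligned visits to $Y$, and no jump of $Z$ is a chord of $Y$.
\item[(c)] $Z=X$, and $XY$ has size three and no link on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each knot bundle other than $XY$, the pass of $X$ through its hexagon is kept whole or removed whole by the shortcuts in $Y$. Simplify the passes that remain, and in case (a) also the pass through $Y$. Now no jump is a chord, and each cycle has at most three visits, which are aligned. Each cycle other than $Y$ with three visits contains a shortcut.

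Only in case (c) does $Y$ have three visits. In that case $X$ meets another cycle, because its jumps are not chords. By lightness, that cycle now has exactly one visit or contains a shortcut. So Lemma~\ref{shortcut} applies in all cases.
\end{proof}

The next lemma will let us carry lightness from the leaves of a tree to its root.

\begin{lemma}\label{propagate}
Suppose that $XY$ has size at most three and that all other bundles of $X$ are light at $X$. Then either we can improve inside $X$, or $XY$ is light at $Y$ and not light at $X$.
\end{lemma}

\begin{proof}
If $XY$ has no link on $X$, or is a knot bundle with hexagon $Y$, apply Lemma~\ref{light} with $Z=X$. These cases include every bundle that is light at $X$. So assume that neither occurs, and let $g$ be a link on $X$. If there is no link on $Y$, or if $XY$ is a knot bundle with hexagon $X$, then $XY$ is light at $Y$.

In the remaining case there is a link $f$ on $Y$, and the bundle spans no $4$-cycle. Then $f$ and $g$ join different pairs of bundle edges. So the bundle has three edges $I,J,U$, where $f$ joins $I$ to $J$ and $g$ joins $U$ to one of them. Let $Z$ arise from $X$ by taking $f$. If $U\notin Z$, Lemma~\ref{light}(b) applies.

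If $U\in Z$, then $g\in Z$, and $f,g,U$ form a subpath of $Z$. Since the bundle spans no $4$-cycle, $Z$ has a vertex outside $Y$. The visits $f$ and $U$ make $Y$ twisted. The jump $g$ has ends of both colors, so it joins the two segments of $Y$ into one path. Thus $Z$ passes straight through $Y$, and Lemma~\ref{light}(a) applies.
\end{proof}

We also need one configuration with a bundle of size four.

\begin{lemma}\label{four}
Let $C$ be a cycle of $F$ that does not improve $F'$, and let $CD$ be a bundle of size four. Suppose that all other bundles of $C$ have size two and are light at $C$, and that all other bundles of $D$ are light at $D$. Then we can improve inside $C$ or inside $D$.
\end{lemma}

\begin{proof}
Regard $C$ as an $F'$-alternating cycle. The only jumps that are chords are the links of $CD$ on $C$.

First suppose there is no such link. Take shortcuts in the bundles of size two until every cycle other than $D$ has at most one visit. Let $s$ be the number of these single visits. No two visits to $D$ are consecutive. So either $D$ is not visited and $v=m$, or $v\le2s$ and $m=s+1$. In both cases $2m'\le v<2m$, and we have improved inside $C$.

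Now suppose $CD$ has a link on $C$. Deleting the bundle cuts each of $C$ and $D$ into four paths, which we call \emph{arcs}. If a new cycle of $C$ has only one jump, it consists of a link on $C$ and an arc of $D$. It is then the cycle obtained from $D$ by taking that link as a shortcut, and it visits $C$ once. In this case Lemma~\ref{light}(b) lets us improve inside $D$. So assume that every new cycle of $C$ has at least two jumps. For $C$ we have $v=2m+2$ and $m'\ge m$, and Proposition~\ref{parity} gives $m'\ge m+1$. Hence every new cycle has exactly two jumps.

Label the bundle edges $w_ib_i$ in order along $C$, with $w_i$ white and indices modulo $4$. Let $\alpha_i$ be the arc of $C$ from $b_i$ to $w_{i+1}$. Let $\gamma_i$ be the arc of $D$ from $w_i$ to $b_{\pi(i)}$, where $\pi$ is a cyclic permutation of the four indices. We may assume that $\alpha_1$ is a link. Its new cycle consists of $\alpha_1$, two arcs of $D$, and another link $\alpha_j$. Thus $\pi(2)=j$ and $\pi(j+1)=1$. Since $\pi$ has no fixed point, $j=3$. Since $\pi$ is cyclic, $\pi(i)=i+1$ for all $i$. The same argument shows that whenever $\alpha_i$ is a link, so is $\alpha_{i+2}$.

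Suppose neither $\gamma_2$ nor $\gamma_4$ is a single edge. Taking the shortcuts $\alpha_1$ and $\alpha_3$ in $D$ gives the cycle $\alpha_1\gamma_2\alpha_3\gamma_4$. It has two aligned visits to $C$, and none of its jumps is a chord of $C$. By Lemma~\ref{light}(b) we can improve inside $D$.

Otherwise, after shifting indices by two if necessary, $\gamma_2$ is the edge $w_2b_3$. No edge $w_ib_{i+2}$ is present, so the vertices of the bundle induce a subgraph of the cube. The cube contains no $K_{2,3}$, so by Proposition~\ref{square} these vertices span no $4$-cycle. Therefore $\alpha_2$ is not a single edge, as it would complete the $4$-cycle $w_2b_2w_3b_3$. Hence $\alpha_4$ is not a single edge either. Taking the shortcut $\gamma_2$ in $C$ gives the cycle $Z$ formed by $w_1b_1w_2b_3w_4b_4$ and $\alpha_4$. Inside $V(D)$, the $2$-factor $F'\sd Z$ is the path
\[
w_1\ \gamma_1\ b_2\,w_2\,b_1\ \gamma_4\ w_4\,b_3\,w_3\ \gamma_3\ b_4 .
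\]
So $Z$ passes straight through $D$, and by Lemma~\ref{light}(a) we can improve inside $C$.
\end{proof}

\subsection{Analyzing the Worst Case}\label{worst}

Assume now, as in Step~\ref{st:def} of the algorithm, that no cycle of $F$ improves $F'$ and no cycle of $F'$ improves $F$. We use $C$ for cycles of $F$ and $D$ for cycles of $F'$. A bundle is \emph{large} if its size is at least three.

We define a bipartite graph $T$ whose nodes are the cycles of $F$ and $F'$. Its edges are bundles, selected for each $D$ as follows.
\begin{itemize}
\item If some bundle of size two has a link on $D$, select one such bundle and no other bundle of $D$. We call $D$ \emph{settled}.
\item Otherwise, select all large bundles of $D$ and all its bundles of size two that have no link.
\end{itemize}
An edge of $F\cap F'$ is \emph{free} if its bundle is not selected. The \emph{surplus} of a component $Q$ of $T$ is
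\[
\sur(Q)=\sum_{C\in Q}\Bigl(\frac{|V(C)|}2-3\Bigr)-2\,|\{D: D\in Q\}| .
\]
We call $Q$ \emph{deficient} if $\sur(Q)<0$. Summing over all components gives
\begin{equation}\label{sum}
\sum_Q\sur(Q)=n/2-3c(F)-2c(F').
\end{equation}

\begin{prop}\label{basic}
Every unsettled $D$ has a large bundle. Every $C$ with no selected large bundle has at least three free edges.
\end{prop}

\begin{proof}
Suppose $D$ is unsettled and has no large bundle. Then none of its jumps is a chord, and it has at most two visits to each cycle, which are aligned. By Lemma~\ref{chordless} it improves $F$, a contradiction.

The second claim is clear if $C$ has a large bundle, so suppose it has none. Let $s$ be the number of its bundles of size one. Their edges are free. Regard $C$ as an $F'$-alternating cycle, so that $v=2m-s$ and $m'\ge m$. The number of new cycles with one jump is at least $2m'-v=2(m'-m)+s$. Each gives a link on $C$ in a bundle of size two. Such a bundle has no other link, so these bundles are distinct and none is selected. If $s\ge1$, we find at least $1+2$ free edges. If $s=0$, Proposition~\ref{parity} gives $m'\ge m+1$, and we find at least four.
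\end{proof}

\begin{lemma}\label{count}
Every component $Q$ of $T$ has $\sur(Q)\ge-2$. If $Q$ is deficient, then it is a tree and one of the following holds.
\begin{enumerate}
\item[(i)] Its bundles have size at most three, and no $C\in Q$ has a free edge.
\item[(ii)] Its bundles have size at most three, and the cycles $C\in Q$ have one free edge in total.
\item[(iii)] One of its bundles has size four, the others have size at most three, and no $C\in Q$ has a free edge.
\end{enumerate}
In cases (ii) and (iii), every $C\in Q$ has exactly one large bundle.
\end{lemma}

\begin{proof}
The sum of $|V(C)|/2$ over $C\in Q$ counts the edges in the bundles of $Q$ and the free edges on these cycles. A settled $D$ is a leaf of $T$. Together with its bundle it contributes $2-2=0$ to the surplus. Delete these leaves, and group the remaining nodes into \emph{clusters}, which are the components formed by the large bundles of $Q$. Let there be $r$ clusters and $d$ remaining bundles of size two. By connectivity, $d\ge r-1$.

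Consider a cluster $K$ with $p$ cycles of $F$, $p'$ cycles of $F'$, and $b$ large bundles of total size $3b+e$. Let $f$ be the number of free edges on its cycles of $F$. Put
\[
\eta(K)=2+(3b+e)+f-3p-2p' .
\]
If $b=0$, then Proposition~\ref{basic} shows that $K$ is a single cycle of $F$ and $\eta(K)\ge2$. If $b\ge1$, then $p'\ge1$ and $b\ge p+p'-1$, so
\[
\eta(K)=(p'-1)+3(b-p-p'+1)+e+f
\]
is a sum of four nonnegative terms. Finally,
\[
\sur(Q)=\sum_K(\eta(K)-2)+2d=-2+\sum_K\eta(K)+2(d-r+1)\ge-2 .
\]
If $Q$ is deficient, then $d=r-1$ and $\sum_K\eta(K)\le1$. So every cluster is a tree with $b\ge1$, the component $Q$ is a tree, and the total of $e+f$ over the clusters is at most one. This gives the three cases. In (ii) and (iii) that total equals one, so every cluster has $p'=1$. This proves the last claim.
\end{proof}

\begin{lemma}\label{repair}
For every deficient component $Q$ we can find in polynomial time a cycle $Z_Q$ such that either
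\begin{enumerate}
\item[(a)] $Z_Q$ improves $F$; or
\item[(b)] $Z_Q$ improves $F'$, and all cycles of $F'$ that it meets belong to $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Improving inside a cycle $D$ gives (a). Improving inside a cycle $C\in Q$ with no free edge gives (b), because all bundles of such a cycle are selected. It therefore suffices to do one of these two things.

Root the tree $Q$ at a cycle $C_0$ of $F$. In case (i) of Lemma~\ref{count}, choose it arbitrarily. In case (ii), choose the cycle with the free edge. In case (iii), choose the cycle with the bundle of size four.

Process the other nodes from the leaves upward. We claim that, unless we obtain $Z_Q$ along the way, each bundle of size at most three that joins a node $X$ to its parent is light at the parent. If $X$ is settled, this bundle has size two and its only link is on $X$, so the claim holds. Suppose $X$ is any other node except the root. The bundles to its children have size at most three, so they are light at $X$ by induction. If $X$ is a cycle of $F$, it has no unselected bundle. If $X$ is an unsettled cycle of $F'$, each unselected bundle has size one, or has size two with its only link on the other cycle. Such bundles are light at $X$. Lemma~\ref{propagate} now proves the claim for $X$.

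It remains to consider the root. In case (i), all bundles of $C_0$ are light at $C_0$. Applying Lemma~\ref{propagate} to any one of them shows that we can improve inside $C_0$.

In case (ii), all bundles of $C_0$ are again light at $C_0$. One has size one, and exactly one has size three. If the latter is a knot bundle, simplify the pass through its hexagon. Now $C_0$ satisfies the hypotheses of Lemma~\ref{chordless} and visits some cycle exactly once. So $C_0$ improves $F'$, contrary to our assumption. In this case, therefore, $Z_Q$ is found before the root is reached.

In case (iii), let $C_0D$ be the bundle of size four. All other bundles of $C_0$ have size two and are light at $C_0$. The cycle $D$ is unsettled, and as above all its other bundles are light at $D$. Lemma~\ref{four} completes the proof.
\end{proof}

\subsection{Main Theorems}\label{mainsec}

\begin{theorem}\label{factor}
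In every connected cubic bipartite graph on $n\ge10$ vertices, a $2$-factor with at most $n/10$ cycles can be found in polynomial time.
\end{theorem}

\begin{proof}
If the reductions of Lemma~\ref{reduce} end at $K_{3,3}$, we obtain a Hamiltonian cycle. Otherwise it suffices to treat a reduced graph $G$, whose order we now denote by $n$. We show that each round of Algorithm~\ref{algo} that starts with $c(F)>n/10$ decreases $c(F)$.

This is clear if the round ends at Step~\ref{st:easy} or with outcome (a) of Lemma~\ref{repair}. Otherwise, let $\delta$ be the number of deficient components. The cycles $Z_Q$ improve $F'$ and meet pairwise disjoint sets of cycles of $F'$. Hence $F''=F'\sd\bigcup_QZ_Q$ is a $2$-factor with $c(F'')\le c(F')-\delta$. By \eqref{sum} and Lemma~\ref{count},
\[
3c(F)+2c(F'')\le3c(F)+2c(F')-2\delta\le n/2 .
\]
Since $c(F)>n/10$, it follows that $c(F'')<n/10$.

There are thus at most $n$ rounds. In each round, Step~\ref{st:partner} makes at most $n$ switches, and the remaining steps take polynomial time.
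\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{double} to the $2$-factor of Theorem~\ref{factor}, which has at most $\lfloor n/10\rfloor$ cycles. Graphs attaining the bound are given in Appendix~\ref{tight}.
\end{proof}

\section{An Extension to $k$-regular bipartite graphs}

Like Karp and Ravi \cite{KR}, we pass to a cubic spanning subgraph. Components with fewer than ten vertices are the obstacle. We control them by removing one perfect matching at a time, chosen by a standard flow argument.

\begin{lemma}\label{flow}
Let $G$ be a $k$-regular bipartite graph, let $\mathcal B$ be a family of edge-disjoint complete bipartite subgraphs, and let $w$ be edge weights that vanish on the members of $\mathcal B$. In polynomial time we can find a perfect matching $M$ with $w(M)\le w(E(G))/k$ and
\[
\lfloor |E(B)|/k\rfloor\le|M\cap E(B)|\le\lceil |E(B)|/k\rceil\qquad\text{for all }B\in\mathcal B .
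\]
\end{lemma}

\begin{proof}
Direct all edges from white to black. Give each white vertex supply one and each black vertex demand one. Replace the edges of each $B$ by a new node, with arcs from the white vertices of $B$ and arcs to its black vertices. Impose the displayed bounds on the flow through this node. Sending $1/k$ for each original edge gives a feasible flow of cost $w(E(G))/k$. So there is an integral feasible flow of no greater cost. Since $B$ is complete bipartite, the flow through its node can be realized by a matching of $B$.
\end{proof}

\begin{theorem}\label{kfactor}
For $k\ge3$, in every connected $k$-regular bipartite graph $G$ on $n\ge10$ vertices, a $2$-factor with at most $n/10$ cycles can be found in polynomial time.
\end{theorem}

\begin{proof}
We use induction on $k$. The case $k=3$ is Theorem~\ref{factor}.

Let $k=4$. Call an induced $K_{4,4}$ minus an edge a \emph{block}. A block is $3$-edge-connected and only two edges leave it, so distinct blocks are vertex-disjoint. The leaving edges lie in no $4$-cycle, and a perfect matching contains both or neither of them. Let $g$ be the number of blocks. For each block, add one unit of weight to one of its leaving edges.

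By local search, find a family $\mathcal B$ of edge-disjoint $4$-cycles that cannot be enlarged by removing $i\le2$ members and adding $i+1$. Lemma~\ref{flow} gives a perfect matching $M$ with exactly one edge in each member. It contains the leaving edges of $h\le g/4$ blocks.

We claim that each component of $G-M$ with fewer than ten vertices spans a block. Let $S$ be its vertex set, and let $j$ be the number of edges of $M$ inside $S$. Each member of $\mathcal B$ stays connected in $G-M$. So the members meeting $S$ lie inside $S$, and there are at most $j$ of them. If $j\le2$, the choice of $\mathcal B$ therefore forbids $j+1$ edge-disjoint $4$-cycles in $G[S]$. This excludes $|S|=6$, where $G[S]=K_{3,3}$ and $j=0$. Hence $G[S]$ is $K_{4,4}$ minus a matching of size $4-j$. We can partition $K_{4,4}$ into four $4$-cycles so that the missing edges lie in at most two of them, and in only one if $j=2$. This excludes $j\le2$. Since $G\ne K_{4,4}$, we have $j=3$, as claimed.

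Cover each of the $h$ blocks that are cut off in $G-M$ by a Hamiltonian cycle, and delete their vertices. In what remains of $G-M$, replace the subgraph on each other block by a knot, attached by the same two edges. The result is a cubic bipartite graph on $n-8h-2(g-h)$ vertices. Its components have at least ten vertices each, by the claim and because neither $K_{3,3}$ nor the cube contains a knot. Apply Theorem~\ref{factor} to each component. A block has a Hamiltonian cycle and a Hamiltonian path between its two vertices of degree three, so the result lifts to $G$. The total number of cycles is at most
\[
h+\frac{n-8h-2(g-h)}{10}=\frac{n+4h-2g}{10}\le\frac n{10}.
\]

For $k\ge5$ it suffices, by induction, to find a perfect matching $M$ such that every component of $G-M$ has at least ten vertices. If $k\ge6$, any perfect matching will do. If $k=5$, apply Lemma~\ref{flow} to a maximal family $\mathcal B$ of edge-disjoint copies of $K_{4,4}$. A component of $G-M$ with fewer than ten vertices would be a $K_{4,4}$, and so would share an edge with some $B\in\mathcal B$. Since $B-M$ is connected, the component would equal $B$. This is impossible, because $B$ contains an edge of $M$.
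\end{proof}

Corollary~\ref{kreg} follows from Theorem~\ref{kfactor} and Proposition~\ref{double}.

\appendix
\section{Tight Examples}\label{tight}

We use the recursive construction of Luko\v{t}ka and Maz\'ak \cite{LM}, with parts of unequal size so as to reach every even order.

Define the \emph{cost} of a subgraph whose components are cycles, isolated vertices and paths as twice the number of cycles plus the number of isolated vertices. In a tour of a cubic graph, the edges of odd multiplicity form a spanning subgraph consisting of, say, $c$ cycles and $i$ isolated vertices. Connecting these components requires at least $c+i-1$ further edges, each used at least twice. So the tour has at least $n-2+(2c+i)$ edges, as observed in \cite{DKM,LM}. It suffices to construct a graph in which every spanning subgraph with even degrees costs at least $2\lfloor n/10\rfloor$.

A \emph{pole} is a connected bipartite graph with one white and one black vertex of degree two, called its \emph{terminals}, and all other degrees three. A \emph{cover} of a pole is a spanning subgraph whose components are cycles, isolated vertices and possibly one path joining the terminals. The cover \emph{traverses} the pole if this path is present.

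\begin{prop}
For each even $s\ge6$ there is a pole $A_s$ on $s$ vertices with the following property. With $j=\lfloor(s-6)/10\rfloor$, every cover costs at least $2j$, and every cover that does not traverse the pole costs at least $2j+2$.
\end{prop}

\begin{proof}
For $s\le14$, delete an edge from any connected cubic bipartite graph on $s$ vertices. For $s\ge16$, take $A_{s-10}$, $A_6$ and a path $x_1y_1y_2x_2$. Join $x_1$ to the two white terminals and $x_2$ to the two black terminals. The new terminals are $y_1$ and $y_2$.

A cover of $A_s$ restricts to covers of the two smaller poles. If one of them is not traversed, they cost at least $2j$ together. If both are traversed, they cost at least $2j-2$, and their paths form an additional cycle with $x_1$ and $x_2$. In either case we have found cost $2j$ without counting the components containing $y_1$ and $y_2$. If $A_s$ is not traversed, those components cost at least two more.
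\end{proof}

For $10\le n\le18$, the required lower bound on the tour length is $n$, which is trivial. For even $n\ge20$, take $A_{n-14}$ and two copies of $A_6$. Add one vertex adjacent to the three white terminals and one adjacent to the three black terminals. This gives a connected cubic bipartite graph on $n$ vertices.

A spanning subgraph with even degrees traverses at most two of the three poles. Its restrictions to the poles therefore cost at least $2\lfloor(n-20)/10\rfloor+2$. The components containing the two new vertices cost at least two more. The total is at least $2\lfloor n/10\rfloor$, as required.

\end{document}
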